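\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dof}{\operatorname{dof}}

\begin{document}

\title[Frameworks supported on moving surfaces]{Frameworks supported on moving surfaces and the limits of Laman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 68Q17, 68U07\\
Key words and phrases: generic rigidity, point-plane framework, geometric constraint system, Edmonds' problem}

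\begin{abstract}
Laman's theorem has analogues for frameworks supported on one family of concentric spheres, parallel planes or concentric cylinders. When any number of such surfaces move with the joints one obtains the distance and angle constraint systems of computer aided design. We classify the generic rigidity problem for these systems in $\bR^2$ and $\bR^3$, for every set of element types that includes points. Either the number of degrees of freedom has a combinatorial formula, or computing it is polynomial-time equivalent to computing the rank of an arbitrary symbolic matrix. The second alternative holds for points and planes in $\bR^3$, for points and lines in $\bR^3$, and for points, lines and circles in $\bR^2$. In these cases we also prove, unconditionally, that no counting condition characterises rigidity. The same conclusions hold for bar-joint frameworks in $\bR^3$ which are generic except that a given set of joints is coplanar.
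\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a finite simple graph $G=(V,E)$ at points of $\bR^d$ and regard its edges as bars. The resulting bar-joint framework is \emph{rigid} if every continuous motion that keeps the bar lengths comes from isometries of $\bR^d$. It is \emph{generic} if the coordinates of the joints are algebraically independent over $\bQ$. For generic frameworks rigidity depends only on $G$ (Asimow and Roth \cite{AR}), and in the plane it can be decided by counting, as Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam} showed.

\begin{thm}\label{t:laman}
Let $|V|\geq 2$ and $|E|=2|V|-3$. A generic framework for $G$ in $\bR^2$ fails to be rigid precisely when some set of $k\geq 2$ vertices spans more than $2k-3$ edges.
\end{thm}

Nixon, Owen and Power \cite{NOP} proved theorems of this kind for frameworks in $\bR^3$ supported on concentric spheres, on parallel planes and on concentric cylinders. They observed that the centre, a reference plane or the axis can be treated as one more vertex, at fixed distances from the joints. Their results then concern free systems with a single plane or a single line, and they wrote down the natural count for any number of lines. Systems with many lines, planes, spheres and cylinders, tied together by distances and angles, are the objects of computer aided design (CAD). One wants to recognise from the constraint graph alone whether such a system is rigid.

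There has been good reason for optimism. Jackson and Owen \cite{JO} solved the problem for points and lines in $\bR^2$. Lee-St.John and Sidman \cite{LS} gave a spanning tree characterisation for a model of rigid bodies under CAD constraints. Very recently the problem for points in $\bR^3$, long regarded as the main obstacle, has been solved. The proof of Graver's conjecture in \cite{Gra} shows that the rank formula of Clinch, Jackson and Tanigawa \cite{CJT} applies there, and \cite{Alg} gives a deterministic polynomial-time algorithm.

We determine how far this programme extends. Recall that \emph{Edmonds' problem} \cite{Edm} asks for the rank of a matrix whose entries are polynomials of degree at most one in commuting indeterminates. It has a fast randomised algorithm. But no good characterisation is known, and by Kabanets and Impagliazzo \cite{KI} one would imply superpolynomial lower bounds in complexity theory. Rigidity is a standard special case of Edmonds' problem (see Lov\'asz \cite{Lov}). Our main result, Theorem \ref{t:main}, shows that for most CAD systems it is the whole problem. The classification is as follows, with points always present.

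\medskip
\begin{center}
\begin{tabular}{c|l|l}
 & combinatorial formula & equivalent to Edmonds' problem\\ \hline
$\bR^2$ & points and lines & points, lines and circles\\
 & points and circles & \\ \hline
$\bR^3$ & points and spheres & any set of types that includes\\
 & & lines, planes or cylinders
\end{tabular}
\end{center}
\medskip

For the right-hand column we also prove a statement that is independent of complexity theory. No counting condition, in a broad sense that covers sparsity counts, forbidden subgraphs and spanning tree conditions, characterises rigidity (Theorem \ref{t:nocount}). In $\bR^3$ both conclusions hold already for point-plane distances alone. As a consequence they hold for ordinary bar-joint frameworks in which a given set of joints is coplanar (Corollary \ref{c:coplanar}). By contrast the planar problem with a set of collinear joints has a combinatorial solution, due to Eftekhari et al.\ \cite{EJ}.

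Section \ref{s:graphs} contains the graph theory, which encodes a symbolic matrix in an edge-coloured graph. Section \ref{s:frameworks} sets up the frameworks and proves a rank formula which accounts for variable radii. Section \ref{s:moves} contains the key construction. This is a move on generic frameworks which forces two points to have equal velocity components in a reference direction, and which imposes nothing else. The same direction may be used any number of times. The theorems are assembled in Section \ref{s:main}.

Doing arithmetic with geometric constraints is an old idea, going back to von Staudt and to Kempe \cite{Kem}, and it is well known in CAD that incidence theorems cause dependencies which counting misses \cite{MF}. Those phenomena rely on special position, such as incidences, parallel lines or equal lengths. In the present paper all coordinates of all elements are algebraically independent, which is the hypothesis normally used to exclude them. The rank formula for radii is close to the matroid union theorem of Schulze, Serocold and Theran \cite{SST} on coordinated edge motions.

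Our construction for lines in $\bR^3$ uses angles between lines. We do not settle the narrower point-line model of \cite{NOP}, in which no edge joins two lines.

\section{Graph Theory}\label{s:graphs}

A \emph{linear matrix} is a matrix $A=A_0+x_1A_1+\dots+x_sA_s$, where the $A_t$ are integer matrices written in binary. Its rank is taken over $\bQ(x_1,\dots,x_s)$ and is unchanged when algebraically independent real numbers are substituted for the $x_t$. Edmonds' problem is to compute this rank. Its \emph{decision form} asks whether a square linear matrix is nonsingular. We first record two standard reductions (compare Valiant \cite{Val}).

\begin{lem}\label{l:standard}
(i) Computing the rank of a matrix of rational polynomials of bounded degree reduces in polynomial time to Edmonds' problem.

(ii) Deciding whether a linear matrix has rank at least $k$ reduces in polynomial time to the decision form.
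\end{lem}

\begin{proof}
(i) Scale to make the coefficients integers. Suppose that the $(i,j)$ entry has a term $x_tg$, with $g$ nonconstant. Delete this term. Add a column with $x_t$ in row $i$, a row with $-g$ in column $j$, and a corner entry $1$, the other new entries being zero. The Schur complement of the corner is the original matrix, so the rank rises by exactly one. After polynomially many steps the matrix is linear.

(ii) Let the matrix be $\mu\times\nu$, with $k\leq\min(\mu,\nu)$. Border it by $\nu-k$ rows and $\mu-k$ columns of new indeterminates. This gives a square matrix of order $\mu+\nu-k$ and raises the rank by at most $\mu+\nu-2k$, so nonsingularity implies that the original rank is at least $k$. Conversely, given a nonzero $k\times k$ minor, specialise the new rows and columns to the unit vectors indexed by the columns and rows outside the minor.
\end{proof}

\begin{defn}\label{d:direction}
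A \emph{direction graph} is a loopless multigraph $\Gamma$ with a root vertex $o$ and with edges coloured by $\alpha,\beta,0,1,\dots,s$. For $x\in\bR^s$ put $x_0=1$ and define linear forms on $\bR^2$ by
\[
\lambda_\alpha(\xi,\eta)=\xi,\quad \lambda_\beta(\xi,\eta)=\eta,\quad
\lambda_t(\xi,\eta)=\xi+x_t\eta\quad(0\leq t\leq s).
\]
Let $U(\Gamma,x)$ be the space of maps $u:V(\Gamma)\to\bR^2$ such that $u_o=0$ and $\lambda_c(u_a-u_b)=0$ for each edge $ab$ of colour $c$.
\end{defn}

\begin{prop}\label{p:direction}
From a $\mu\times\nu$ linear matrix $A$ one can construct in polynomial time a direction graph $\Gamma$ such that
\[
2(|V(\Gamma)|-1)-|E(\Gamma)|=\nu-\mu
\]
and $U(\Gamma,x)\cong\ker A(x)$ for all $x\in\bR^s$.
\end{prop}

\begin{proof}
We first rewrite the system $A(x)y=0$, in the unknowns $y_1,\dots,y_\nu$, using only equations
\begin{equation}\label{e:elementary}
y=y'+x_ty''\qquad(0\leq t\leq s),
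\end{equation}
in which each of $y,y',y''$ is an unknown or the symbol $0$. The linear form given by a row of $A$ can be computed from $0,y_1,\dots,y_\nu$ by steps $z:=y'+x_ty''$ and $z:=y-y''$. Integer multiples are formed by doubling and adding, so the number of steps is linear in the binary length of the row. For each step introduce a new unknown $z$ and its defining equation, which has the form \eqref{e:elementary}. For the final value $z$ of the row add the equation $z=0+x_0\cdot0$. Treating the rows separately we obtain $M$ equations in $N$ unknowns, with $N-M=\nu-\mu$ and with solution space isomorphic to $\ker A(x)$.

For each unknown $y$ take vertices $a_y,b_y$ and edges $oa_y$, $ob_y$, $a_yb_y$ of colours $\beta,\alpha,0$ respectively. These edges say exactly that $u_{a_y}=(y,0)$ and $u_{b_y}=(0,y)$ for some real number, again written $y$. Put $a_0=b_0=o$.

For each equation \eqref{e:elementary} take a vertex $w$ and edges $wa_{y'}$, $wb_{y''}$, $wa_y$ of colours $\alpha,\beta,t$ respectively. The first two say that $u_w=(y',y'')$, and the third then says that $y'+x_ty''=y$. Thus $U(\Gamma,x)$ is isomorphic to the solution space. There are $2N+M$ vertices other than $o$ and $3N+3M$ edges, which gives the count.
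\end{proof}

We next make precise what is meant by a theorem of Laman type. Consider multigraphs whose vertices, edges and edge ends carry labels from a fixed finite set. A \emph{monadic second-order formula} is built from equality, incidence, the labels and set membership, with quantifiers over vertices, edges and sets of these.

\begin{defn}\label{d:counting}
A \emph{counting condition} is given by a monadic second-order formula $\Phi(X_1,\dots,X_r)$ and an arbitrary set $Z\subseteq\bZ^r$. A graph satisfies the condition if it has sets $X_1,\dots,X_r$ of vertices and edges for which $\Phi$ holds and $(|X_1|,\dots,|X_r|)\in Z$.
\end{defn}

The obstruction in Theorem \ref{t:laman} is a counting condition. So is the violation of any other sparsity count, with weights depending on the labels. So too are the presence of one of finitely many subgraphs or minors, the failure of $k$-connectivity, the absence of a decomposition into $k$ spanning trees, and finite disjunctions of all these.

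\begin{lem}\label{l:paste}
Let $L_a,R_a$, for $a=2,3,\dots$, be labelled graphs with $O(\log a)$ vertices and edges. Suppose that for all $a,b$ the graphs $L_a$ and $R_b$ share no edge and meet in the same finite set $S$ of labelled vertices. If every $L_a\cup R_a$ satisfies a given counting condition then so does some $L_a\cup R_b$ with $a\neq b$.
\end{lem}

\begin{proof}
Let $h$ be the quantifier depth of $\Phi$. The \emph{$h$-theory} of a graph with distinguished sets $X_1,\dots,X_r$, and with a name for each vertex of $S$, is the set of monadic second-order sentences of depth at most $h$ that it satisfies. There are finitely many $h$-theories. By the Feferman--Vaught composition theorem, the $h$-theory of a union of two such structures which meet only in $S$ is determined by their two $h$-theories (see Makowsky \cite{Mak}).

For each $a\leq N$ choose witnessing sets $X_i^a$ in $L_a\cup R_a$. Record the $h$-theory of $L_a$ with the sets $X_i^a\cap L_a$, together with the sizes of these sets. There are $O((\log N)^r)$ possible records, so for large $N$ two numbers $a\neq b$ have the same record. In particular $X_i^a\cap S=X_i^b\cap S$. In $L_a\cup R_b$ the sets $(X_i^a\cap L_a)\cup(X_i^b\cap R_b)$ satisfy $\Phi$, by the composition theorem, and they have the same sizes as the sets $X_i^b$.
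\end{proof}

\section{Frameworks on Moving Surfaces}\label{s:frameworks}

\subsection{Constraint Graphs}

The \emph{element types} in $\bR^2$ are point, line and circle. In $\bR^3$ they are point, line, plane, sphere and cylinder. A circle, sphere or cylinder is given by a radius $r$ and a \emph{core}, which is its centre or axis. Any other element is its own core. A \emph{hyperplane} is a line in $\bR^2$ or a plane in $\bR^3$ and is written $\{p:n\cdot p=h\}$. A line in $\bR^3$ is written $a+\bR n$. In both cases $n$ is a chosen unit vector, called the \emph{direction} of the element.

The distance $\delta$ between two cores is
\[
|p-p'|,\qquad n\cdot p-h,\qquad |(p-a)\times n|,\qquad
\frac{(a-a')\cdot(n\times n')}{|n\times n'|},
\]
for two points, a point and a hyperplane, a point and a line in $\bR^3$, and two lines in $\bR^3$ respectively. Other pairs of cores generically intersect, and no distance is defined for them.

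\begin{defn}
A \emph{constraint graph} in $\bR^d$ is a finite multigraph $G=(V,E)$, with $|V|\geq3$, in which each vertex has an element type and each edge is of one of the following kinds.
\begin{enumerate}
\item[(i)] A \emph{distance edge} $vw$ fixes $\delta_{vw}-\epsilon_vr_v-\epsilon_wr_w$. The signs $\epsilon_v,\epsilon_w\in\{0,1,-1\}$ are labels of the edge, and the sign is $0$ at an element without a radius.
\item[(ii)] An \emph{angle edge} $vw$ fixes $n_v\cdot n_w$.
\item[(iii)] A \emph{loop} at $v$ fixes $r_v$.
\end{enumerate}
A distance edge is \emph{plain} if both signs are $0$, and is a \emph{gap edge} if its sign is $1$ at each end that has a radius. A \emph{framework} $(G,p)$ assigns to each vertex an element of its type.
\end{defn}

A plain edge from a point to a plane confines the point to a parallel plane, and a plain edge from a point to a line in $\bR^3$ confines it to a cylinder about the line. The frameworks of \cite{NOP} arise when one point, plane or line is joined to all the other vertices and these are points.

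As coordinates we use Cartesian coordinates for points, the numbers $r$ and $h$, stereographic coordinates for $n$ taken from $(0,\dots,0,-1)$, and, for a line in $\bR^3$, the numbers $a_1,a_2$ with $a=(a_1,a_2,0)$. Let $k_v$ be the number of coordinates of the element at $v$, and let $\bF$ be the field of rational functions over $\bQ$ in all the coordinates. A framework is \emph{generic} if its coordinates are algebraically independent over $\bQ$. All frameworks are generic unless we say otherwise.

\subsection{Generic Rigidity}

The \emph{rigidity matrix} $R(G,p)$ is the Jacobian matrix of the quantities fixed by the edges, and a \emph{flex} is a vector in its kernel. We write $u_v$ for the velocity of a point or centre, and $\dot n,\dot h,\dot r$ for the other rates of change. Each infinitesimal isometry of $\bR^d$ induces a \emph{trivial} flex, and no nonzero one preserves three generic elements. Define the number of degrees of freedom and the Maxwell count by
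\[
\dof(G)=\dim\ker R(G,p)-\tbinom{d+1}{2},\qquad
m(G)=\sum_{v\in V}k_v-|E|-\tbinom{d+1}{2}.
\]
Proposition \ref{p:generic} will show that $\dof(G)$ does not depend on the generic framework. We call $G$ \emph{rigid} if $\dof(G)=0$ and \emph{flexible} otherwise. Generic frameworks are dense, so the rank is constant near each of them. The constant rank theorem then shows, as in \cite{AR}, that this agrees with rigidity defined by continuous motions.

The entries of $R(G,p)$ involve square roots. For a pair $vw$ of vertices, neither of them a hyperplane, define $q_{vw}\in\bF$ to be
\[
|p-p'|^2,\qquad |(p-a)\times n|^2\qquad\text{or}\qquad |n\times n'|^2=1-(n\cdot n')^2,
\]
according to the types of the cores. The gradient of $\delta_{vw}$, multiplied by $\sqrt{q_{vw}}$, has entries in $\bF$.

\begin{lem}\label{l:roots}
The products $\prod_{vw\in J}\sqrt{q_{vw}}$, as $J$ ranges over all sets of such pairs, are linearly independent over $\bF$.
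\end{lem}

\begin{proof}
By Kummer theory it is enough to show that no nonempty product of the $q_{vw}$, over distinct pairs, is a square in $\bF$. Consider the following complex configurations. In the first case take $p-p'=(1,i)$ or $(1,i,0)$. In the second take $n=(0,0,1)$ and $p-a=(1,i,0)$. In the third take $n=(0,0,1)$ and $n'=(1,i,1)$.

In each case $q_{vw}$ is defined and vanishes there, and its derivative with respect to the first element is nonzero. Any velocity of that core is induced by a complex infinitesimal isometry, and these preserve $q_{vw}$, so the derivative with respect to the second element is nonzero too. Hence the numerator of $q_{vw}$ has an irreducible complex factor of multiplicity one which involves coordinates of both $v$ and $w$. Such a factor cannot divide the numerator or denominator for any other pair.
\end{proof}

Write the row of $R(G,p)$ for an edge $e$ as $(\gamma_e\,|\,b_e)$, where the second block corresponds to the radii. Each $b_e$ is a constant integer vector. For each pair of vertices joined by distance edges, choose one of these edges and subtract its row from the rows of the others. Those other rows, and the rows of the loops, now have the form $(0\,|\,b)$. Let $B$ be the rational span of the vectors $b$ that arise. Let $E^\circ$ consist of the chosen distance edges and the angle edges, and let $\bar b_e$ be the image of $b_e$ modulo $B$, written in a rational basis. Then
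\begin{equation}\label{e:rank}
\rank R(G,p)=\dim B+\rank\,(\gamma_e\,|\,\bar b_e)_{e\in E^\circ}.
\end{equation}
The vectors $\gamma_e$, $e\in E^\circ$, form the rigidity matrix of the \emph{core graph} $G^\circ=(V,E^\circ)$, in which elements are replaced by their cores and all distance edges are plain.

Define a matrix $N(G)$ with rows indexed by $E^\circ$ as follows. For a distance edge $e$ with no hyperplane end the row is $(\sqrt{q_e}\,\gamma_e\,|\,z_e\bar b_e)$, where $z_e$ is a new indeterminate. For any other edge it is $(\gamma_e\,|\,\bar b_e)$. The entries of $N(G)$ lie in $\bF[z]$.

\begin{prop}\label{p:generic}
Every generic framework satisfies
\[
\rank R(G,p)=\dim B+\rank N(G).
\]
Moreover, computing $\dof(G)$ reduces in polynomial time to Edmonds' problem, and deciding rigidity reduces to its decision form.
\end{prop}

\begin{proof}
After scaling rows, the last matrix in \eqref{e:rank} is $N(G)$ evaluated at $p$ and at $z_e=\sqrt{q_e(p)}$. Each $z_e$ occurs in just one row, so every minor of $N(G)$ has degree at most one in each $z_e$. Evaluation at $p$ embeds $\bF$ in $\bR$. By Lemma \ref{l:roots} a nonzero minor therefore remains nonzero, and the formula follows.

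The nonzero entries in the first block of a row come, up to renaming variables, from a fixed finite list of rational functions. Clearing denominators row by row gives polynomial entries of bounded degree, and Lemma \ref{l:standard} applies.
\end{proof}

For $F\subseteq E^\circ$ let $\rho(F)$ be the rank of $\{\gamma_e:e\in F\}$ and let $\sigma(F)$ be the rank of $\{\bar b_e:e\in F\}$. The next theorem shows that variable radii add no real difficulty unless they are measured against a hyperplane.

\begin{thm}\label{t:radii}
Suppose that every distance edge of $G$ with a hyperplane end is plain. Then
\[
\rank R(G,p)=\dim B+\min_{F\subseteq E^\circ}\big(|E^\circ\setminus F|+\rho(F)+\sigma(F)\big).
\]
\end{thm}

\begin{proof}
By hypothesis every row of $N(G)$ with $\bar b_e\neq0$ carries its own indeterminate $z_e$. Take a minor with row set $I$ and apply Laplace expansion along its columns in the second block. The term for a subset $J\subseteq I$ is, up to sign, the product of $\prod_{e\in J}z_e$, a minor of $(\bar b_e)_{e\in J}$ and a minor of the first block on the rows $I\setminus J$. Different terms cannot cancel. So $I$ is independent in $N(G)$ exactly when it is the union of a $\rho$-independent set and a $\sigma$-independent set. The formula now follows from Proposition \ref{p:generic} and the matroid union theorem \cite[Chapter 42]{Sch}.
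\end{proof}

\section{Moves on Constrained Frameworks}\label{s:moves}

We now reproduce the equations of a direction graph in a generic framework. We begin with the counterpart of the first Henneberg move.

\begin{lem}\label{l:addition}
Let $G'$ be obtained from $G$ by adding a line or plane $v$ and plain edges from $v$ to $k_v$ distinct points of $G$. Then $m(G')=m(G)$ and every flex of $G$ extends uniquely to $G'$.
\end{lem}

\begin{proof}
We must show that the $k_v\times k_v$ block formed by the new rows and columns is invertible. After scaling rows its determinant lies in $\bF$, so it suffices to find one position where it is nonzero.

For a hyperplane with $n=(0,\dots,0,1)$ the row for a point $p$ is the linear form $\dot n\cdot p-\dot h$, where $\dot n\perp n$. These rows are independent when the projections of the $d$ points to the hyperplane are affinely independent. For a line in $\bR^3$ take the third coordinate axis, and describe nearby lines as $\{(a_1+c_1z,a_2+c_2z,z):z\in\bR\}$. The row for a point $(x,y,z)$ is proportional to $(x,y,xz,yz)$. The points $(1,0,0)$, $(0,1,0)$, $(1,0,1)$, $(0,1,1)$ give independent rows.
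\end{proof}

A \emph{body} is a complete graph on $d+1$ points, with any number of lines or planes attached to these points as in Lemma \ref{l:addition}. A body has Maxwell count $0$ and all its flexes are trivial.

In the next two lemmas $G$ contains a distinguished body, the \emph{base}. A flex is \emph{normalised} if it vanishes on the base. Every flex is uniquely the sum of a trivial flex and a normalised one, so the normalised flexes form a space of dimension $\dof(G)$.

\begin{defn}\label{d:parallel}
Let $a,b$ be distinct points of $G$ and let $D$ be an element of the base with direction $n$. An inclusion $G\to G'$ is a \emph{parallel move} for $(a,b,D)$ if $m(G')=m(G)-1$ and restriction is a bijection from the normalised flexes of $G'$ onto the normalised flexes of $G$ that satisfy
\begin{equation}\label{e:parallel}
n\cdot(u_a-u_b)=0.
\end{equation}
\end{defn}

A hyperplane held parallel to a hyperplane $D$, and joined to $a$ and $b$, would have this effect. We have to achieve it with elements in generic position.

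\subsection{Planes and Lines in Space}

\begin{lem}\label{l:space}
In $\bR^3$ there is a parallel move of bounded size which adds only points, elements of the same type as $D$, plain edges with a point end, and angle edges. It creates no multiple edges.
\end{lem}

\begin{proof}
Add a point $c$. For each $v\in\{a,b\}$ add a body $H_v$ whose four points are $v$, $c$ and two new points, and which carries two new elements of the type of $D$. Join each of these four elements to $D$ by an angle edge. The point $c$ raises the Maxwell count by $3$. Each body adds as many edges as further coordinates, and the angle edges lower the count by $4$.

Take a normalised flex of $G$ and consider its possible extensions. On $H_v$ an extension is a trivial flex, so it is determined by $u_v$ and an angular velocity $\theta_v\in\bR^3$. Let $n',n''$ be the directions of the two elements carried by $H_v$. Since $\dot n=0$ and $\dot n'=\theta_v\times n'$, and similarly for $n''$, the two angle edges say that
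\[
\theta_v\cdot(n'\times n)=\theta_v\cdot(n''\times n)=0.
\]
The vectors $n,n',n''$ are independent, so this means that $\theta_v=\tau_vn$ for some $\tau_v\in\bR$.

The only remaining requirement is that the two bodies give $c$ the same velocity, that is,
\[
u_a-u_b=\tau_b\,n\times(p_c-p_b)-\tau_a\,n\times(p_c-p_a).
\]
The vectors $n$, $p_c-p_a$, $p_c-p_b$ are independent, so the two cross products form a basis of $n^\perp$. Thus a solution $(\tau_a,\tau_b)$ exists precisely when \eqref{e:parallel} holds, and it is then unique.
\end{proof}

\subsection{Lines and Circles in the Plane}

In $\bR^2$ a body that keeps one direction fixed can only translate, and the last construction has no analogue. Instead we transmit the number $n\cdot u$ as the rate of change of a radius.

\begin{lem}\label{l:plane}
In $\bR^2$ there is a parallel move of bounded size.
\end{lem}

\begin{proof}
Add circles $c,c_a,c_b$ and lines $\ell_a,\ell_b$. For each $v\in\{a,b\}$ add
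\begin{enumerate}
\item[(i)] an angle edge $\ell_vD$ and plain edges $v\ell_v$, $c_v\ell_v$, $vc_v$,
\item[(ii)] a gap edge $c_vD$,
\item[(iii)] a plain edge $c_vc$ and a gap edge $c_vc$.
\end{enumerate}
There are $13$ new coordinates and $14$ new edges.

Take a normalised flex of $G$, and let $\ell_v$ be given by $(n_v,h_v)$. The angle edge says that $\dot n_v\cdot n=0$, and since $\dot n_v\cdot n_v=0$ this means that $\dot n_v=0$. The other edges in (i) then say that $\dot h_v=n_v\cdot u_v$ and that $u_{c_v}-u_v$ is orthogonal to both $n_v$ and $p_{c_v}-p_v$. The latter means that $u_{c_v}=u_v$. The edge (ii) now says that $\dot r_{c_v}=n\cdot u_v$.

The two plain edges in (iii) have a unique solution $u_c$. Given these edges, the two gap edges say that $\dot r_c=-\dot r_{c_a}$ and $\dot r_c=-\dot r_{c_b}$. So an extension exists precisely when \eqref{e:parallel} holds, and it is then unique.
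\end{proof}

\subsection{Edge Replacement}

Finally we remove edges of unwanted kinds. Say that an edge of $G$ is \emph{replaced} in $G'$ if $G'$ is obtained by deleting it and adding vertices and edges, $m(G')=m(G)$, and restriction is a bijection from the flexes of $G'$ to those of $G$. Part (i) of the next lemma rests on a point-plane version of a familiar argument for complete bipartite frameworks (see Bolker and Roth \cite{BR}).

\begin{lem}\label{l:replace}
(i) In $\bR^3$ let $vw$ be an edge joining two points or two planes, and let $D$ be a plane of $G$ other than $v$ and $w$. Then $vw$ can be replaced using eight new vertices and only point-plane edges.

(ii) In $\bR^2$ let $vw$ be an angle edge, or a plain edge joining two circles. Then $vw$ can be replaced using two new points and only plain edges.

In both cases no multiple edges are created, and the only old vertices that receive new edges are $v$, $w$ and, in (i), $D$.
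\end{lem}

\begin{proof}
(i) Let $K$ be the complete bipartite graph on four points and six planes. We claim that every flex of $K$ is trivial. The four velocities are the values of a unique affine field $p\mapsto Tp+b$. For each plane the affine function
\[
p\mapsto\dot n\cdot p-\dot h+n\cdot(Tp+b)
\]
vanishes at the four points, and so vanishes identically. Thus $\dot n=-T^{\top}n$ and $\dot h=n\cdot b$. From $\dot n\cdot n=0$ we get $n\cdot Tn=0$. No nonzero quadratic form on $\bR^3$ vanishes in six generic directions, so $T$ is skew-symmetric and the claim follows.

Delete $vw$, attach a copy of $K$ which meets $G$ in $v$ and $w$, and join a new point $q$ of this copy to $D$. This adds $24$ coordinates and, in all, $24$ edges. The infinitesimal isometries that fix both $v$ and $w$ are the multiples of one motion $\zeta$. It is a rotation about the line through the two points, or a translation along the intersection of the two planes. Infinitesimal isometries therefore induce a five-dimensional space of motions of the pair $v,w$, and this must be the whole space of motions allowed by the edge $vw$.

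Hence a flex of $G-vw$ extends over $K$ exactly when it is a flex of $G$, and the extension is unique up to adding a multiple of $\zeta$ on $K$. By genericity the velocity that $\zeta$ gives to $q$ is not parallel to $D$. So exactly one of these extensions satisfies the edge $qD$.

(ii) Delete $vw$ and add two points, joined by plain edges to each other and to both $v$ and $w$. The Maxwell count is unchanged. The motion of each of the cores of $v$ and $w$ is determined by that of the new bar, so the four cores can move only by an infinitesimal isometry. The infinitesimal isometries of $\bR^2$ map injectively, and hence bijectively, to the three-dimensional space of motions of the two cores allowed by the edge $vw$.
\end{proof}

\section{Combinatorial Characterisations and their Limits}\label{s:main}

We consider three classes of simple constraint graphs.
\begin{enumerate}
\item[(a)] Graphs of points and planes in $\bR^3$ in which every edge joins a point to a plane.
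\item[(b)] Graphs of points and lines in $\bR^3$ with point-point distances, point-line distances and angles between lines.
\item[(c)] Graphs of points, lines and circles in $\bR^2$ with only distance edges.
\end{enumerate}

\begin{thm}\label{t:universal}
For each of the classes (a), (b), (c) there is a polynomial-time construction which takes a $\mu\times\nu$ linear matrix $A$ to a graph $G(A)$ in the class with
\[
m(G(A))=\nu-\mu\qquad\text{and}\qquad\dof(G(A))=\nu-\rank A.
\]
In particular, if $A$ is square then $m(G(A))=0$, and $G(A)$ is rigid if and only if $\det A$ is not the zero polynomial.
\end{thm}

\begin{proof}
Let $\Gamma$ be the direction graph of Proposition \ref{p:direction}. As base take a body carrying an element $D_c$, with direction $n_c$, for each colour $c\in\{\alpha,\beta,0,\dots,s\}$. When $d=3$ it also carries an element $D_*$, with direction $n_*$. These elements are planes in case (a) and lines in cases (b) and (c). Identify the root $o$ with a point of the base, and add an isolated point for each other vertex of $\Gamma$. At this stage the Maxwell count is $d(|V(\Gamma)|-1)$, and a normalised flex is an arbitrary choice of velocities for the isolated points.

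When $d=3$, apply Lemma \ref{l:space} to $(v,o,D_*)$ for each $v\in V(\Gamma)\setminus\{o\}$, and put $W=n_*^\perp$. When $d=2$ put $W=\bR^2$. In both cases the Maxwell count is now $2(|V(\Gamma)|-1)$, and the normalised flexes correspond to the maps $u:V(\Gamma)\to W$ with $u_o=0$.

For each edge $ab$ of $\Gamma$, of colour $c$ say, apply Lemma \ref{l:space} or Lemma \ref{l:plane} to $(a,b,D_c)$. The resulting graph $G$ has $m(G)=\nu-\mu$. Its normalised flexes correspond to the maps $u$ as above which satisfy $n_c\cdot(u_a-u_b)=0$ for all these edges.

Write $[c,c']$ for $\det(n_c,n_{c'})$ when $d=2$ and for $\det(n_c,n_{c'},n_*)$ when $d=3$. This number is nonzero for $c\neq c'$. For $u\in W$ we have
\[
[\alpha,\beta]\,n_t\cdot u=[t,\beta]\,n_\alpha\cdot u+[\alpha,t]\,n_\beta\cdot u.
\]
Use $\xi=[0,\beta]\,n_\alpha\cdot u$ and $\eta=[\alpha,0]\,n_\beta\cdot u$ as coordinates on $W$. Then each form $u\mapsto n_c\cdot u$ is a nonzero multiple of the form $\lambda_c$ of Definition \ref{d:direction}, with
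\[
x_t=\frac{[\alpha,t]\,[0,\beta]}{[t,\beta]\,[\alpha,0]}.
\]
For $t\geq1$ this is a nonconstant rational function of the coordinates of $n_t$, with coefficients depending only on $n_\alpha,n_\beta,n_0$ and $n_*$. So $x_1,\dots,x_s$ are algebraically independent over $\bQ$, and
\[
\dof(G)=\dim U(\Gamma,x)=\dim\ker A(x)=\nu-\rank A.
\]

In case (b) take $G(A)=G$. In case (a) replace every point-point edge and every angle edge by Lemma \ref{l:replace}(i), choosing $D$ among the planes of the base. In case (c) replace every angle edge and every plain edge between circles by Lemma \ref{l:replace}(ii). These replacements preserve $m$ and $\dof$ and give a graph in the required class.
\end{proof}

\begin{thm}\label{t:nocount}
In each of the classes (a), (b), (c) there is no counting condition which, among the graphs with $m(G)=0$, is satisfied by exactly the flexible ones.
\end{thm}

\begin{proof}
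For integers $a,b\geq2$ apply the construction, with $s=0$, to
\[
A_{a,b}=\begin{pmatrix}a&-1\\ b&-1\end{pmatrix}.
\]
Let $S$ consist of the vertices of the base and the four points belonging to the unknowns $y_1,y_2$, so that $|S|\leq12$. The two rows are treated separately in Proposition \ref{p:direction}, with $O(\log a)$ and $O(\log b)$ steps. Every later move made for a row attaches only to $S$ and to vertices made for that row.

Let $R_b$ consist of $S$ and everything made for the second row, and let $L_a$ consist of $S$ and everything else. Then $G(A_{a,b})=L_a\cup R_b$, and these graphs satisfy the hypotheses of Lemma \ref{l:paste}. By Theorem \ref{t:universal} each $L_a\cup R_b$ has Maxwell count $0$, and it is flexible exactly when $a=b$. By Lemma \ref{l:paste} a counting condition satisfied by all the flexible graphs is also satisfied by a rigid one.
\end{proof}

We can now give the classification.

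\begin{thm}\label{t:main}
Let $d\in\{2,3\}$ and let $\T$ be a set of element types in $\bR^d$ which includes points. Consider the constraint graphs with vertex types in $\T$.
\begin{enumerate}
\item[(i)] Suppose that $d=2$ and $\T$ does not include both lines and circles, or that $d=3$ and $\T$ includes none of lines, planes and cylinders. Then $\dof(G)$ is determined by the formula of Theorem \ref{t:radii}, in which $\rho$ has a combinatorial formula, and it can be computed in deterministic polynomial time.
\item[(ii)] In every other case, computing $\dof(G)$ is polynomial-time equivalent to Edmonds' problem, and deciding rigidity is polynomial-time equivalent to its decision form. Moreover no counting condition characterises the flexible graphs, even among those with $m(G)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Hyperplanes and radii do not occur together, so Theorem \ref{t:radii} applies. For $d=2$ the core graph consists of points and lines, and Jackson and Owen \cite{JO} give a formula for its generic rank function $\rho$ and a polynomial-time algorithm.

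For $d=3$ the core graph is a bar-joint graph. By \cite{Gra} the generic rigidity matroid in $\bR^3$ is the maximal abstract $3$-rigidity matroid. By \cite{CJT} it follows that
\[
\rho(F)=\min\big(|F\cup C_1\cup\dots\cup C_t|-t\big).
\]
Here $C_1,\dots,C_t$ ranges over the sequences of edge sets of copies of $K_5$ on $V$ in which no term is contained in the union of the earlier terms. By \cite{Alg} generic rigidity in $\bR^3$ can be tested in deterministic polynomial time. This gives $\rho(F)$ as well: delete edges outside $F$ from the complete graph for as long as it stays rigid, and $3|V|-6-\rho(F)$ of them will remain.

In both dimensions the matroid union algorithm \cite[Chapter 42]{Sch} now evaluates the minimum in Theorem \ref{t:radii}.

(ii) Proposition \ref{p:generic} gives the reductions in one direction. Suppose that $\T$ includes lines or planes, as it must when $d=2$. Then the graphs considered include one of the classes (a), (b), (c), and Theorems \ref{t:universal} and \ref{t:nocount} apply. Otherwise $d=3$ and $\T$ includes cylinders. In the graphs of class (b) replace each line by a cylinder with a loop. This changes neither $m$ nor $\dof$, and both proofs carry over.
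\end{proof}

The preprints \cite{Gra} and \cite{Alg} are used only for the case $d=3$ of part (i).

\begin{rem}
Theorem \ref{t:nocount} concerns characterisations of a particular form, whereas Theorem \ref{t:universal} bears on good characterisations of every form. Kabanets and Impagliazzo \cite{KI} show that if the identical vanishing of symbolic determinants can be certified in nondeterministic subexponential time then either $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size. So any system of certificates for flexibility in one of the classes (a), (b), (c), checkable in polynomial time, would prove one of these lower bounds.
\end{rem}

\subsection{Coplanar Joints and Fixed Manifolds}

We end by returning to ordinary bar-joint frameworks. For a graph $G$ and a set $Q\subseteq V$, say that $(G,Q)$ is \emph{rigid} if $G$ has an infinitesimally rigid bar-joint realisation in $\bR^3$ in which the joints of $Q$ are coplanar. The projective correspondence in the next proof is due to Eftekhari et al.\ \cite{EJ}.

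\begin{cor}\label{c:coplanar}
Deciding whether $(G,Q)$ is rigid is polynomial-time equivalent to the decision form of Edmonds' problem, and no counting condition characterises the pairs that are not rigid. Both statements remain true when $G$ is bipartite, $Q$ is one of its colour classes and $|E|=3|V|-6$.
\end{cor}

\begin{proof}
Given vectors $P_v\in\bR^4$, for $v\in V$, consider the linear system
\[
Y_v\cdot P_v=0\quad(v\in V),\qquad Y_v\cdot P_w+Y_w\cdot P_v=0\quad(vw\in E)
\]
in unknowns $Y_v\in\bR^4$. The dimension of its solution space is unchanged when the $P_v$ are rescaled, or are all transformed by one invertible matrix. Let $k$ be its least value subject to $P_v\in H$ for $v\in Q$, where $H$ is a three-dimensional subspace. Then $k$ does not depend on $H$ and is attained on a dense open set.

For $P_v=(p_v,1)$ write $Y_v=(u_v,-u_v\cdot p_v)$, and for $P_v=(n_v,0)$ write $Y_v=(\dot n_v,-\dot h_v)$. The edge equations become the flex equations for a point-point, point-plane or angle edge. If $H$ is given by the vanishing of the third coordinate then $k$ is the least dimension of a bar-joint flex space with $Q$ coplanar. If $H$ is given by the vanishing of the fourth then $k$ is the dimension of the generic flex space with planes at the vertices of $Q$ and points elsewhere. The result follows from Proposition \ref{p:generic} and from Theorems \ref{t:universal} and \ref{t:nocount} for class (a).
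\end{proof}

It was conjectured in \cite{NOP} that generic rigidity on any reasonable fixed surface is governed by a count, and \cite{NOP2} treats the surfaces of revolution. The analogous statement for three-dimensional supports already fails for a sphere together with a cylinder.

\begin{cor}
Let $\M\subset\bR^3\times\bR\times\bR$ be the disjoint union of
\[
\M_1=\{(p,s,0):|p|^2+s^2=1\}\quad\text{and}\quad
\M_2=\{(2n,0,t):|n|=1\}.
\]
For graphs with each vertex assigned to $\M_1$ or $\M_2$, computing the generic rank of the bar constraints on $\M$ is at least as hard as Edmonds' problem. No counting condition characterises the graphs whose bars are generically dependent.
\end{cor}

\begin{proof}
The squared distance between points of $\M_1$ and $\M_2$ is $5-4(n\cdot p-h)$, where $h=t^2/4$. Where $s$ and $t$ are nonzero, $p$ and $(n,h)$ are local parameters for $\M_1$ and $\M_2$. So a graph of class (a), with its points assigned to $\M_1$ and its planes to $\M_2$, has the same generic rank on $\M$ as it has as a constraint graph. When $m(G)=0$ dependence is the same as flexibility, and Theorems \ref{t:universal} and \ref{t:nocount} apply.
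\end{proof}

\end{document}
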